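# Online Metric TSP by Recursive Pairing: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azar, Panigrahi and Vardi, and independently Aamand et al., showed that online metric TSP with $(1+\varepsilon)n$ cells has a deterministic $O(\log^3 n/\varepsilon)$-competitive algorithm. We give a self-contained proof of about one page. Our algorithm pairs up nearby points and recurses on one point from each pair. It never estimates the optimum, and it uses no radii and no doubling.

## 1. Introduction

In *online metric TSP* [3], $n$ points of a metric space $(M,d)$ arrive one at a time. Each must be placed, immediately and irrevocably, in an empty cell of an array. The *cost* is the length of the path that visits the points from left to right, skipping empty cells. It is compared with $\mathrm{opt}$, the length of a shortest path through all the points. The algorithm does not know $\mathrm{opt}$. (Using closed tours adds at most $1$ to the ratios we prove.)

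Repeated points count as distinct items. We write $\log=\log_2$ and $H_n=1+\frac12+\dots+\frac1n$.

### Previous results

With exactly $n$ cells, the optimal competitive ratio is $\Theta(\sqrt n)$ [2, 3, 7]. With slightly more space, the best known bound is the following.

**Theorem 1** ([6], [1]). *For every $n\ge2$ and $\varepsilon\in(0,1]$, there is a deterministic online algorithm that places $n$ points in at most $(1+\varepsilon)n$ cells at cost $O(\log^3 n/\varepsilon)\cdot\mathrm{opt}$.*

This is the main theorem of Azar, Panigrahi and Vardi [6], who state it for $\varepsilon=\Omega(\log n/n)$. Aamand, Abrahamsen, Bartlmae, Khan, Kleist and Tóth [1] obtained it independently, for all $\varepsilon\in(0,1]$. For constant $\varepsilon$, every deterministic algorithm has ratio $\Omega(\log n/\log\log n)$ [2].

Both proofs of Theorem 1 extend the elementary trees of [5], and both have two stages.

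1. They first assume that $\mathrm{opt}$ is known. They label the nodes of binary trees with balls whose radii are proportional to $\mathrm{opt}$, and insert each point at the deepest admissible node. A separation invariant and a packing argument bound the space. A geometric sum along tree paths, charged to least common ancestors, bounds the cost.
2. They then remove the assumption by two nested doubling schemes, one on a spanning-tree estimate of $\mathrm{opt}$ and one on the number of points. This requires a second analysis of space and cost.

### What is new

We prove Theorem 1 in one stage, by a single induction. The bound is unchanged; the contribution is the simpler algorithm and proof. The algorithm $\mathcal A_q$ has one integer parameter $q$, and it accesses the metric only by comparing distances.

**Theorem 2.** *Let $0<\delta\le1$ and $q=\lceil 3/\delta\rceil$. On every input of $n\ge1$ points, $\mathcal A_q$ uses only cells of index at most $n^{1+\delta}$, and its cost is at most*
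$$3q\,H_n\,(\log_{3/2}n)\cdot\mathrm{opt}.$$

*Theorem 2 implies Theorem 1.* Take $\delta=\varepsilon/\log n$. Then $n^{1+\delta}=2^\varepsilon n\le(1+\varepsilon)n$ and $q\le 4(\log n)/\varepsilon$. ∎

The main simplification is the rule for choosing cluster centers: *after every $q$ points, the worst-served of them becomes a center.* The number of centers, which controls the wasted space, is then small by definition. As a result, the space analysis does not involve the metric at all.

Several ingredients are borrowed. Keeping one unfinished block per cluster comes from [2, 7], and recursion on blocks appears in [2, 10]. Unrolling our recursion gives a binary layout like those of [1, 5, 6]. The center rule is a batched, online relative of farthest-first traversal [8]. Lemma 3 is the classical estimate for the greedy online Steiner tree [4, 9] (see also [11]), and we include its proof.

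## 2. The algorithm $\mathcal A_q$

Put the first $q$ points in cells $1,\dots,q$, and call the first of them the *center* $c_0$.

Group the remaining cells into *slots*: slot $j\ge1$ consists of cells $q+2j-1$ and $q+2j$. Slots are allocated by a fresh copy $\mathcal A'$ of $\mathcal A_q$, which regards slot $j$ as its cell $j$.

Split the remaining points, in order of arrival, into *batches* $B_1,B_2,\dots$ of $q$ points each. The last batch may be shorter.

> When a point $x\in B_i$ arrives, let $c(x)$ be its nearest center among $c_0,\dots,c_{i-1}$.
>
> - If no point is waiting at $c(x)$, then $x$ is a *leader*. Feed $x$ to $\mathcal A'$, and put $x$ in the left cell of the slot that $\mathcal A'$ chooses. Now $x$ *waits* at $c(x)$.
> - If a leader $y$ is waiting at $c(x)$, then $x$ is the *partner* of $y$. Put $x$ in the right cell of $y$'s slot. Now $y$ stops waiting.
>
> When $B_i$ ends, let the new center $c_i$ be a point $x\in B_i$ that maximizes $d(x,c(x))$.

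Ties are broken by order of arrival. Centers are only labels: becoming a center does not move a point or change where it waits.

Each copy places its first $q$ points itself and starts its own copy only when needed, so the recursion terminates. By induction, distinct leaders receive distinct slots. Each leader has at most one partner, so no cell is used twice.

## 3. The analysis

By the triangle inequality, deleting points from a path does not lengthen it. Hence every subset of the input has optimum at most $\mathrm{opt}$. In particular, any two input points are within distance $\mathrm{opt}$.

**Lemma 3.** *Let $c_0,\dots,c_b$ be a subsequence of the input, and let $w_i=\min_{j<i}d(c_i,c_j)$ for $1\le i\le b$. Then $w_1+\dots+w_b\le H_b\cdot\mathrm{opt}$.*

*Proof.* Let $w$ be the $k$-th largest of the $w_i$. Take $c_0$ together with $k$ points $c_i$ that have $w_i\ge w$. Any two of these $k+1$ points are at distance at least $w$, by the definition of $w_i$ for the later one. A path through them has $k$ edges, so $w\le\mathrm{opt}/k$. Sum over $k=1,\dots,b$. ∎

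**Proof of Theorem 2.** We use induction on $n$. If $n\le q$, the algorithm uses cells $1,\dots,n$ and pays at most $(n-1)\,\mathrm{opt}$, so both bounds hold.

Now let $n>q$. There are $b=\lceil n/q\rceil-1\le n/q$ batches. Let $\ell\ge1$ be the number of leaders, which is the number of points fed to $\mathcal A'$.

**Counting leaders.** At the end, at most one leader waits at each of $c_0,\dots,c_{b-1}$, and every other leader has a partner. So the first $q$ cells and the $\ell$ slots in use hold all $n$ points and contain at most $b$ empty cells. That is,
$$q+2\ell\;\le\;n+b\;\le\;(1+1/q)\,n. \tag{1}$$
Since $q\ge3$, this gives $\ell\le 2n/3$. In particular, the induction hypothesis applies to $\mathcal A'$.

**Space.** The copy $\mathcal A'$ uses only slots of index at most $\ell^{1+\delta}$. Hence every cell we use has index at most
$$q+2\ell^{1+\delta}\;\le\;(q+2\ell)\,\ell^{\delta}\;\le\;(1+1/q)\,(2/3)^\delta\,n^{1+\delta}\;\le\;n^{1+\delta}.$$
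The last step holds because $1+1/q\le e^{\delta/3}\le(3/2)^\delta$.

**Cost.** Apply Lemma 3 to the centers $c_0,\dots,c_b$. By the choice of $c_i$, every $x\in B_i$ satisfies $d(x,c(x))\le w_i$. Therefore
$$\sum_{i=1}^b\sum_{x\in B_i}d(x,c(x))\;\le\;q\sum_{i=1}^b w_i\;\le\;qH_n\,\mathrm{opt}. \tag{2}$$

Our path is obtained from the path of $\mathcal A'$ by prepending the first $q$ points and inserting each partner right after its leader. Prepending adds $q$ edges, of total length at most $q\cdot\mathrm{opt}$. A partner $x$ and its leader $y$ have $c(x)=c(y)$, so inserting $x$ adds at most
$$2d(x,y)\;\le\;2d(x,c(x))+2d(y,c(y)).$$
The pairs are disjoint, so (2) gives
$$\mathrm{cost}(\mathcal A_q)\;\le\;\mathrm{cost}(\mathcal A')+(q+2qH_n)\,\mathrm{opt}\;\le\;\mathrm{cost}(\mathcal A')+3qH_n\,\mathrm{opt}.$$

The leaders have optimum at most $\mathrm{opt}$, and $\ell\le 2n/3$. By the induction hypothesis,
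$$\mathrm{cost}(\mathcal A')\;\le\;3qH_n\,(\log_{3/2}n-1)\,\mathrm{opt}.$$
The last two inequalities give the claimed bound. ∎

This completes the proof of Theorem 1.

## 4. Two variants

The earlier constructions also cover unknown $n$, and they save a logarithm when $\mathrm{opt}$ is known. Neither fact is needed for Theorem 1, but both follow quickly from our argument.

**Unknown $n$.** Work in stages $i=0,1,\dots$. Stage $i$ places the next $N_i=2^{2^i}$ points in the next $\lfloor(1+\varepsilon)N_i\rfloor$ cells, using Theorem 2 with $\delta=\varepsilon/2^i$.

For every $t\le N_i$, the first $t$ points of the stage lie in its first $t^{1+\delta}\le(1+\varepsilon)t$ cells. So for every $n$, the first $n$ points lie in the first $(1+\varepsilon)n$ cells of the array.

Stage $i$ costs $O(8^i/\varepsilon)\cdot\mathrm{opt}$, including the edge to the next stage. A stage $i\ge1$ is reached only if $N_{i-1}<n$, that is, $2^i<2\log n$. The total cost is therefore still $O(\log^3 n/\varepsilon)\cdot\mathrm{opt}$.

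**Known optimum.** Suppose the algorithm is given upper bounds $n$ on the number of points and $\Delta$ on $\mathrm{opt}$. For $n>q$, set $b=\lceil n/q\rceil-1$ and change only the choice of the centers after $c_0$. Each point after the first $q$ becomes a center, before $c(x)$ is chosen, if it is farther than $\Delta/b$ from all existing centers.

There are at most $b$ centers, since $b+1$ of them would force $\mathrm{opt}>\Delta$. So (1) still holds, and $\mathcal A'$ can be given the bounds $n'=\lfloor(n+b-q)/2\rfloor$ and $\Delta$. The left side of (2) is now at most $qb\cdot\Delta/b=q\Delta$.

The same induction, with $n'$ in place of $\ell$, gives space $n^{1+\delta}$ and cost at most $3q\Delta\log_{3/2}n$. For $\delta=\varepsilon/\log n$, this cost is $O(\log^2 n/\varepsilon)\cdot\Delta$, matching [1, 6].

## References

1. A. Aamand, M. Abrahamsen, S. Bartlmae, A. Khan, L. Kleist, C. D. Tóth. Online geometric packing through online TSP scheduling. arXiv:2607.22179, 2026.
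2. A. Aamand, M. Abrahamsen, L. Beretta, L. Kleist. Online sorting and translational packing of convex polygons. SODA 2023. arXiv:2112.03791.
3. M. Abrahamsen, I. O. Bercea, L. Beretta, J. Klausen, L. Kozma. Online sorting and online TSP: randomized, stochastic, and high-dimensional. ESA 2024. arXiv:2406.19257.
4. N. Alon, Y. Azar. On-line Steiner trees in the Euclidean plane. *Discrete & Computational Geometry* 10, 1993.
5. Y. Azar, D. Panigrahi, O. Vardi. Nearly tight bounds for the online sorting problem. SODA 2026. arXiv:2508.14287.
6. Y. Azar, D. Panigrahi, O. Vardi. Online metric TSP: beyond the $\sqrt n$ barrier. ICALP 2026. arXiv:2608.07369.
7. C. Bertram. Online metric TSP. ESA 2025.
8. T. F. Gonzalez. Clustering to minimize the maximum intercluster distance. *Theoretical Computer Science* 38, 1985.
9. M. Imase, B. M. Waxman. Dynamic Steiner tree problem. *SIAM Journal on Discrete Mathematics* 4, 1991.
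10. J. Nirjhor, N. Wein. Improved online sorting. WAOA 2025. arXiv:2508.14361.
11. D. J. Rosenkrantz, R. E. Stearns, P. M. Lewis II. An analysis of several heuristics for the traveling salesman problem. *SIAM Journal on Computing* 6, 1977.
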